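# Chaotic tail asymptotics of multidimensional reflecting random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a skip-free reflecting random walk on the quadrant, the stationary tails in the coordinate and diagonal directions fall into finitely many types, each essentially a power times an exponential. We prove that no such classification exists in higher dimensions, even after a null set of models is discarded. For every $d\ge7$ and every direction, there is an open set of irreducible, geometrically ergodic skip-free walks on $\mathbb Z_+^d$ with three properties. The decay rate is non-differentiable on a dense set of walks. For almost every walk, the averaged prefactor of the tail oscillates according to a law of the iterated logarithm. Every function whose growth lies between two fixed powers is the order of this prefactor for a dense set of walks. For $d\ge5$, the same happens for each walk in an open set as the direction varies. The proof extends the analytic function method and reduces the tail problem to an expanding map of an interval.

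## 1 Introduction

A skip-free reflecting random walk is a Markov chain on $\mathbb Z_+^d$ whose coordinates change by at most one in a step, with a step distribution that depends only on which coordinates are zero. It is a basic model for a network of $d$ queues. Its stationary distribution is rarely explicit, so one studies the tail $P(\langle c,L\rangle>x)$, where $L$ is a stationary state and $c\ge0$ is a direction.

For $d=2$ this problem is well understood. Following work of Borovkov and Mogul'skii [2] and Miyazawa [17], Kobayashi and Miyazawa [11] found the exact asymptotics in the coordinate and diagonal directions; see also Li and Zhao [13]. The decay rate is read from finitely many curves. Up to a factor of period two, the tail is asymptotic to a multiple of $x^\kappa e^{-\alpha x}$ with $\kappa\in\{-\frac32,-\frac12,0,1\}$. Similar results hold for reflecting Brownian motion [3] and for Markov modulated walks [20, 21].

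Extending this picture to higher dimensions is a main open problem of the subject [18], and Kobayashi and Miyazawa expected their method to apply there [11, Section 7]. Sample path large deviations are available in all dimensions [4, 9], and exact asymptotics are known for special models such as the shortest queue [12]. Gamarnik [7] showed that computing large deviation rates is undecidable. His walks are built to simulate counter machines, so they leave open whether *typical* walks behave as in dimension two.

We show that they need not. Write
$$P(\langle c,L\rangle>x)=\rho(x)e^{-\alpha_cx},\qquad \bar\rho(x)=\frac1x\int_0^x\rho(y)\,dy, \tag{1}$$
where $\alpha_c$ is the decay rate. For $d\ge7$ and any $c$, we find an open set of walks on which, for almost every choice of the transition probabilities, there are $\kappa>-1$ and $\sigma>0$ such that, for both signs,
$$\limsup_{x\to\infty}\ \pm\frac{\log\bar\rho(x)-\kappa\log x}{\sqrt{2\log x\,\log\log\log x}}=\sigma . \tag{2}$$
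Hence no formula built from powers, logarithms and exponentials gives even the order of the tail. On the same open set, $\alpha_c$ has a dense set of kinks, and $\bar\rho$ can be prescribed freely between two powers. The precise statements are Theorems 2 and 3.

We start from the device used in [11]: evaluate the stationary equation at a root of the kernel, and continue analytically from a known part of the convergence domain. Here the roots belong to induced chains [5] on three dimensional faces. They lead to an exact equation
$$\Phi(\theta)=g_0(\theta)\Phi(T_0\theta)+g_1(\theta)\Phi(T_1\theta)+R(\theta)$$
with two analytic maps $T_0,T_1$ of the plane. These maps compete for the boundary of the convergence domain and act chaotically on it. The main work is to derive the equation in a form that survives perturbation of all transition probabilities on all $2^d$ faces.

Several ideas come from elsewhere. Our unperturbed walks resemble exhaustive polling systems, whose branching structure is due to Resing [22] and was studied with random regimes in [15, 24]. Spiralling rare events in polling appear in Foley and McDonald [6]. Iteration of a single map is a classical source of periodic prefactors [19]. Chaotic optimal policies are known in discounted control [1], and related fractal graphs occur in [10, 14].

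Section 2 defines the walks and bounds their convergence domains from inside. Section 3 derives the functional equation and expresses $\bar\rho$ through an interval map, which is studied in Section 4. Section 5 contains the main theorems, and Section 6 discusses what remains open. Two technical proofs are in the Appendix.

## 2 Reflecting random walks and convergence domain

### 2.1 The model

Let $J=\{1,\dots,d\}$. For $A\subset J$, let $S_A$ be the face of $\mathbb Z_+^J$ consisting of the states with support $A$. We write $\mathbf e_i$ for the unit vectors, $\mathbf 1_A=\sum_{i\in A}\mathbf e_i$, $\mathbf 1$ for a vector of ones, and $x_A=(x_i)_{i\in A}$. Inequalities between vectors are componentwise.

A *walk* is a family $p=(p_A)_{A\subset J}$, where $p_A$ is a distribution on $\{-1,0,1\}^A\times\{0,1\}^{J\setminus A}$. Its transition operator is given by $P(x,x+\xi)=p_A(\xi)$ for $x\in S_A$. The walks form a product of simplices $\mathcal P$, which carries Lebesgue measure. Those in its relative interior $\mathcal P^\circ$ are irreducible and aperiodic.

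If $L$ has a stationary distribution $\nu$, put
$$\varphi(\theta)=Ee^{\langle\theta,L\rangle},\qquad \alpha_c=\sup\{a\ge0:\varphi(ac)<\infty\}.$$
Equivalently, $\alpha_c=-\limsup x^{-1}\log P(\langle c,L\rangle>x)$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

Fix numbers $-1<\kappa_0<\kappa_1<2\kappa_0+1$, for example $\kappa_0=-\frac14$ and $\kappa_1=\frac14$. Let $\mathcal H$ be the set of positive functions $h$ on $[1,\infty)$ such that
$$(y/x)^{\kappa_0}\le h(y)/h(x)\le(y/x)^{\kappa_1},\qquad 1\le x\le y .$$
Put $\Lambda=10^4$ and $\lambda=1.9$. Choose $k_0<1+\kappa_0$ and $k_1>1+\kappa_1$ with $k_1<2k_0$. The numbers $w_0=\Lambda^{2k_0-k_1}$ and $w_1=\Lambda^{2k_1-k_0}$ satisfy
$$w_0,w_1>1,\qquad w_0^2w_1<\Lambda^{3(1+\kappa_0)},\qquad w_0w_1^2>\Lambda^{3(1+\kappa_1)}. \tag{3}$$

### 2.2 Relay walks

We treat two models together. Each has a list of ordered triples of coordinates, called *stages*.

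- **Model A** ($d\ge5$) has the stages $123,\ 234,\ 341,\ 125,\ 254,\ 541,\ 412$.
- **Model B** ($d\ge7$) has these stages and also $127,\ 276$.

A stage $G=ijk$ has *entrance* $G^-=ij$ and *exit* $G^+=jk$. These pairs are called *junctions*. They form two loops,
$$12\to23\to34\to41\to12,\qquad 12\to25\to54\to41\to12,$$
and in Model B there is also a way out, $12\to27\to76$. We use the same symbols for the underlying sets. In every stage $ijk$, the indices $i,k$ have the same parity and $j$ has the other. Hence a stage contains a junction only as its entrance or its exit.

For a stage $G$ whose steps move only its own coordinates, let $\gamma_G(\theta)=\sum_\xi p_G(\xi)e^{\langle\theta,\xi\rangle}$.

**Lemma 1.** Let $G=ijk$ and $\vartheta\in\mathbb R^G$ with $\vartheta_i>0$. Let $\beta_1>1$ and $\beta_2>0$, and assume that
$$\beta_0:=\frac{1-e^{\vartheta_i-\vartheta_j}+(\beta_1-1)(1-e^{-\vartheta_j})+\beta_2(1-e^{-\vartheta_k})}{e^{\vartheta_i}+e^{-\vartheta_i}-2}>0 .$$
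Then there is a distribution $p_G$ with support $\{\mathbf e_j-\mathbf e_i,\mathbf e_j,\mathbf e_k,\mathbf e_i,-\mathbf e_i\}$, depending analytically on $(\vartheta,\beta_1,\beta_2)$, such that $\gamma_G(\vartheta)=1$ and $\nabla\gamma_G(\vartheta)$ is a positive multiple of $(-1,\beta_1,\beta_2)$.

*Proof.* Let $\tilde p$ give these five steps probabilities proportional to $1,\beta_1-1,\beta_2,\beta_0,\beta_0$, and put $p_G(\xi)=\tilde p(\xi)e^{-\langle\vartheta,\xi\rangle}$. The definition of $\beta_0$ says that $p_G$ has mass one. Finally, $\nabla\gamma_G(\vartheta)$ is the mean of $\tilde p$. ∎

Define $t>0$ by $(w_0+w_1)e^{-4t}=1$ in Model A and by $(w_0+w_1)e^{-4t}=\frac12$ in Model B. Put $\pi_{123}=w_0e^{-4t}$, $\pi_{125}=w_1e^{-4t}$, $\pi_{127}=\frac12$, and $\pi_G=1$ for the other stages. A *relay walk* moves as follows.

1. On the face of a stage, it uses a distribution from Lemma 1.
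2. On the entrance of $G=ijk$, it makes the step $\mathbf e_k$ with probability $\pi_G$.
3. At the origin, it makes the step $\mathbf e_1+\mathbf e_2$.
4. On every other face $S_A$, including $S_{76}$, it makes the step $-\mathbf 1_A$.

Thus stage $ijk$ empties queue $i$ while queues $j$ and $k$ grow.

We next fix a direction $c^*$, a junction $F^*$ and a vector $\theta^*$.

- In Model A, let $c^*=(t,t,t/2,\dots,t/2)$ and $F^*=12$.
- In Model B, let $c^*\ge0$ be any vector with $c_7^*=\max_ic_i^*=t/2$, and let $F^*=76$.

In both models, $\theta^*$ equals $c^*$ on $F^*$ and equals $t$ in all other coordinates. Put $\underline\theta=\theta^*-(t/10)\mathbf 1$. Then $c_i^*<\underline\theta_i$ for $i\notin F^*$, and
$$\langle\underline\theta,\mathbf 1_A\rangle>0\quad\text{for every nonempty }A\ne\{6\}. \tag{4}$$

The *reference walk* $p^*$ is the relay walk with $\vartheta=\theta^*_G$, $\beta_1=10-\lambda^{1/4}$ and $\beta_2=10\lambda^{1/4}$ in every stage, except that in stage $276$ we increase $\beta_1$ until $\beta_0>0$.

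### 2.3 Inner bounds for the convergence domain

The next lemma is proved in Appendix A.

**Lemma 2.** Suppose that a relay walk and a vector $\vartheta\ge\underline\theta$ satisfy $\gamma_G(\vartheta)<1$ for every stage. Then $\varphi(\vartheta)$ is bounded uniformly over all stationary distributions of all walks in some neighborhood of the relay walk in $\mathcal P$. If $\vartheta>0$, the walks of $\mathcal P^\circ$ in this neighborhood are geometrically ergodic.

We apply it to $p^*$ in three ways. First, strict convexity gives $\gamma_G(0.95\,\theta^*)<1$. A positive vector near $0.95\,\theta^*$ therefore shows that all walks of $\mathcal P^\circ$ near $p^*$ are geometrically ergodic. Second, since $\beta_1+\beta_2>1$, the lemma applies to $\theta^*-r\mathbf 1$ for each small $r>0$.

Third, let $\ell^0$ have entries $1$ at even indices and $-K_0$ at odd indices. Define $\ell^1$ with the parities exchanged. The inner product of $(-1,\beta_1,\beta_2)$ with $\ell^0_G$ or $\ell^1_G$ is $-1-\beta_1K_0+\beta_2$ or $K_0+\beta_1-\beta_2K_0$. Both are negative for large $K_0$, because $\beta_2>1$. So Lemma 2 applies to $\theta^*+\eta\ell^0$ and $\theta^*+\eta\ell^1$ for some $\eta>0$ with $\eta(K_0+1)<t/10$.

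Call a function on $\mathbb Z_+^J$ *negligible* if its absolute value is at most a constant times
$$e^{-\eta\langle\mathbf 1,x\rangle/2}\big(e^{\langle\theta^*+\eta\ell^0,x\rangle}+e^{\langle\theta^*+\eta\ell^1,x\rangle}\big).$$
Negligible functions are uniformly integrable over the stationary distributions of walks near $p^*$. We shall use the following test.

**(N)** Let $\theta\le\theta^*+(\eta/2)\mathbf 1$. The restriction of $e^{\langle\theta,x\rangle}$ to a set is negligible if all coordinates $i$ that are unbounded on the set and have $\theta_i>\underline\theta_i$ are of one parity.

## 3 Analytic function method

In Sections 3.1 and 3.2, $p$ is any walk sufficiently close to $p^*$, and $\nu$ is any of its stationary distributions. Neighborhoods in $\theta$ are independent of $p$ and $\nu$.

### 3.1 Key functions for analytic extension

For $A\subset J$, let $\mathcal B_A$ be the Banach space of functions on $\mathbb Z_+^{J\setminus A}$ with norm $\sup_y|u(y)|e^{-\langle\underline\theta,y\rangle}$. For $\theta\in\mathbb C^A$, define
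$$(P_A(\theta)u)(y)=\sum_\xi p_{A\cup\operatorname{supp}y}(\xi)\,e^{\langle\theta,\xi_A\rangle}u(y+\xi_{J\setminus A}).$$
This operator is bounded on $\mathcal B_A$, entire in $\theta$ and linear in $p$. At states with $x_A\ge\mathbf 1$, the operator $P$ sends $e^{\langle\theta,x_A\rangle}u(x_{J\setminus A})$ to $e^{\langle\theta,x_A\rangle}(P_A(\theta)u)(x_{J\setminus A})$.

**Lemma 3.** Let $G=ijk$ be a stage. For $(p,\theta)$ near $(p^*,\theta^*_{jk})$, there are analytic functions $\zeta_G(\theta)\in\mathbb C$ and $r_G(\theta)\in\mathcal B_G$ of $(p,\theta)$, real for real arguments, such that
$$P_G(\zeta_G(\theta),\theta_j,\theta_k)\,r_G=r_G,\qquad r_G(\theta)(0)=1 .$$
They depend only on the $p_A$ with $A\supset G$. For a relay walk, $\zeta_G$ is the root of $\gamma_G(\zeta,\theta_j,\theta_k)=1$ near $\theta_i^*$.

*Proof.* For a relay walk, $(P_Gr)(0)=\gamma_G\,r(0)$, and
$$(P_Gr)(y)=e^{-\zeta-\theta_j-\theta_k}\,r(y-\mathbf 1_{\operatorname{supp}y}),\qquad y\ne0 .$$
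By (4), the second formula is a strict contraction in the values of $r$ off $0$. So at $(p^*,\theta^*_{jk})$ there is a solution with $\zeta=\theta_i^*$. Consider the derivative there of $(\zeta,r)\mapsto(I-P_G)r$, restricted to $r(0)=1$. It is triangular, with diagonal blocks $-\partial_i\gamma_G>0$ and the identity minus a strict contraction. The analytic implicit function theorem applies. ∎

Define
$$T_G(\theta_j,\theta_k)=(\zeta_G(\theta_j,\theta_k),\theta_j).$$
It takes an argument for the exit of $G$ to an argument for its entrance. For a relay walk, $T_G(\vartheta_j,\vartheta_k)=(\vartheta_i,\vartheta_j)$, and the derivative there is
$$B(\beta)=\begin{pmatrix}\beta_1&\beta_2\\1&0\end{pmatrix}.$$
By continuity, $T_G$ is an order preserving local diffeomorphism for all $p$ near $p^*$.

Let $F=jk$ be a junction. For each stage $G=ijk$, put
$$u_G(y)=e^{\zeta_G(\theta)y_i}\,r_G(y_{J\setminus G}),\qquad y\in\mathbb Z_+^{J\setminus F}.$$
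This function grows too fast to lie in $\mathcal B_F$. However, $(I-P_F(\theta))u_G$ vanishes where $y_i\ge1$, and so it does lie in $\mathcal B_F$. The *rays* of $F$ are the sets $\{m\mathbf e_l:m\ge1\}$ for which $F\cup\{l\}$ is a stage. The next lemma is proved in Appendix B.

**Lemma 4.** For $(p,\theta)$ near $(p^*,\theta_F^*)$ and $\omega\in\mathcal B_F$, there are unique $v\in\mathcal B_F$ and numbers $Q_G(\theta,\omega)$ such that
$$H=v+\sum_{G^+=F}Q_G(\theta,\omega)u_G\quad\text{satisfies}\quad(I-P_F(\theta))H=\omega .$$
The solution operator is bounded, is analytic in $(p,\theta)$, and depends only on the $p_A$ with $A\supset F$. For $p=p^*$ and real $\theta$:

(a) $Q_G(\theta,\omega)>0$ if $\omega>0$;

(b) $Q_G(\theta,\omega)=\omega(0)$ if $F\neq76$ and $\omega$ vanishes on the rays of $F$.

### 3.2 The functional equation

For a junction $F$ and $\omega\in\mathcal B_F$, put
$$M_F(\theta,\omega)=\sum_{x:\,x_F\ge\mathbf 1}\nu(x)e^{\langle\theta,x_F\rangle}\omega(x_{J\setminus F}).$$
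Let $\mathcal D_F$ be the interior of the set of real $\theta$ for which this sum is finite with $\omega(y)=e^{\langle\underline\theta,y\rangle}$. It is convex, and it contains every point below any of its points. As a functional on $\mathcal B_F$, $M_F(\theta,\cdot)$ is analytic for $\Re\theta\in\mathcal D_F$.

**Lemma 5.** There are $\omega_G(\theta)\in\mathcal B_{G^-}$, analytic in $(p,\theta)$ and depending only on the $p_A$ with $A\supset G^-$, with the following property. Let $\theta$ be real and near $\theta_F^*$, and suppose that $T_G\theta\in\mathcal D_{G^-}$ whenever $G^+=F$. Then $\theta\in\mathcal D_F$ and
$$M_F(\theta,\omega)=\sum_{G^+=F}Q_G(\theta,\omega)\,M_{G^-}(T_G\theta,\omega_G(\theta))+R_F(\theta,\omega). \tag{5}$$
Here $R_F$ is the $\nu$-integral of a function that is analytic in $(p,\theta)$ on a full neighborhood of $(p^*,\theta_F^*)$ and is negligible there, uniformly for $\|\omega\|\le1$. For $p=p^*$ and $G=ijk$, the function $\omega_G(\theta)$ equals $\pi_Ge^{\theta_k}$ at $0$ and vanishes on the rays of $G^-$.

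*Proof.* Let $F=jk$ and take $H$ from Lemma 4. Put
$$V(x)=e^{\langle\theta,x_F\rangle}H(x_{J\setminus F}),\qquad W=V\,1(x_k\ge1),$$
$$D(x)=1(x_F\ge\mathbf 1)e^{\langle\theta,x_F\rangle}\omega(x_{J\setminus F})-(I-P)W(x).$$
If $W$ is $\nu$-integrable, stationarity gives $M_F(\theta,\omega)=\nu(D)$.

Let $X$ be the state after one step from $x$. For $x_j\ge1$,
$$D(x)=\begin{cases}E_x[V(X);X_k=1],&x_k=0,\\-E_x[V(X);X_k=0],&x_k=1,\\0,&x_k\ge2 .\end{cases} \tag{6}$$
Insert $H=v+\sum Q_Gu_G$. On $\{x_i,x_j\ge1\}$, the term of $G=ijk$ has the form
$$Q_G\,e^{\zeta_Gx_i+\theta_jx_j}\,\omega_G(x_{J\setminus\{i,j\}}),$$
and this defines $\omega_G$.

All the rest of $D$ is negligible by (N). Indeed, in the term of $v$ in (6), and in the term of $G$ restricted to $x_i=0$, the only unbounded coordinate with exponent above $\underline\theta$ is $j$. On $\{x_j=0\}$, such coordinates can only be $k$ and the indices $i$, which have the same parity. This proves (5) when $W$ is integrable.

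Under $p^*$, the step from $S_{ij}$ to $x_k=1$ has probability $\pi_G$. On the face of a stage containing $ij$, no step moves $x_k$ between $0$ and $1$. This gives the last assertion.

It remains to remove the integrability assumption. Choose $r>0$ so that all functions above are analytic within distance $3r$ of $\theta_F^*$ in the maximum norm. Let $\theta$ be within distance $r$, and consider $\theta-u\mathbf 1$.

For $3r/2<u<2r$, monotonicity of $\zeta_G$ gives $|W(x)|\le Ce^{\langle\theta^*-r'\mathbf 1,x\rangle}$ for some small $r'>0$ and all $p$ near $p^*$. By Lemma 2, (5) holds for these $u$. By hypothesis and monotonicity of $T_G$, the right side of (5) is analytic in $u\in(-\epsilon,2r)$ for some $\epsilon>0$. For $\omega=e^{\langle\underline\theta,\cdot\rangle}$, the left side is a power series in $e^{-u}$ with nonnegative coefficients. By Pringsheim's theorem it converges for $u>-\epsilon$. Hence $\theta\in\mathcal D_F$, and (5) follows for every $\omega$ by the identity theorem. ∎

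We now go around the loops. Let
$$T_0=T_{123}T_{234}T_{341}T_{412},\qquad T_1=T_{125}T_{254}T_{541}T_{412},$$
$$\Phi(\theta)=\sum_{x\in S_{12}}\nu(x)e^{\theta_1x_1+\theta_2x_2}.$$
For $\theta\in\mathbb R^J$ near $c^*$, let $\Pi\theta=(\theta_1,\theta_2)$ in Model A and $\Pi\theta=T_{127}T_{276}(\theta_7,\theta_6)$ in Model B.

**Lemma 6.** There are functions $g_0,g_1$, analytic in $(p,\theta)$ near $(p^*,(t,t))$ and equal to $w_0,w_1$ at that point, such that the following hold.

(a) If $\theta$ is near $(t,t)$ and $T_0\theta,T_1\theta\in\mathcal D_{12}$, then $\theta\in\mathcal D_{12}$ and
$$\Phi(\theta)=g_0(\theta)\Phi(T_0\theta)+g_1(\theta)\Phi(T_1\theta)+R(\theta), \tag{7}$$
where $R$ is bounded near $(t,t)$.

(b) For such $\theta$, $\Phi(\theta)\ge g_b(\theta)\Phi(T_b\theta)$ for $b=0,1$.

(c) For $\theta$ near $c^*$ with $\Pi\theta\in\mathcal D_{12}$, we have $\varphi(\theta)\asymp\Phi(\Pi\theta)$.

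(d) In Model B, $T_b$ and $g_b$ do not depend on $p_{276}$.

*Proof.* Let $\omega^0$ be the indicator of $y=0$, so that $\Phi(\theta)=M_{12}(\theta,\omega^0)$. Only the stage $412$ has exit $12$. Comparing (5) for $\omega$ and for $\omega^0$ therefore gives
$$M_{12}(\theta,\omega)=\frac{Q_{412}(\theta,\omega)}{Q_{412}(\theta,\omega^0)}\big(\Phi(\theta)-R_{12}(\theta,\omega^0)\big)+R_{12}(\theta,\omega). \tag{8}$$
The denominator is near $1$ by Lemma 4(b). By analyticity, (8) holds for all $\theta\in\mathcal D_{12}$ near $(t,t)$.

(a) Let $l=3+2b$. Apply Lemma 5 successively at the junctions $2l$, $l4$, $41$ and $12$, and then apply (8) at $T_b\theta$. This gives $\theta\in\mathcal D_{12}$ and (7), with
$$g_b=Q_{412}(\omega^0)\,Q_{l41}(\omega_{412})\,Q_{2l4}(\omega_{l41})\,Q_{12l}(\omega_{2l4})\,\frac{Q_{412}(T_b\theta,\omega_{12l})}{Q_{412}(T_b\theta,\omega^0)} .$$
The omitted arguments are $\theta$ and its successive images. The function $R$ is a finite combination of the $R_F$ with continuous coefficients. For $p=p^*$, Lemma 4(b) shows that $g_b$ is the product of the four factors $\pi_Ge^{\theta_k}$ along the loop. At $(t,t)$ this is $\pi_{12l}e^{4t}=w_b$. Part (d) follows too, because $\{2,6,7\}$ contains no junction of a loop.

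(b) First let $p=p^*$. Start in $x\in S_G$, where $G=ijk$, and tilt the steps by $(\zeta_G(\theta),\theta)$. Coordinate $i$ then has negative drift, so the tilted walk leaves $S_G$ almost surely. Hence, for the original walk, the moment generating function of the exit state is $e^{\zeta_Gx_i+\theta_jx_j+\theta_kx_k}$. Counting only the stationary paths that reach $S_F$ from $S_{G^-}$ through $S_G$ gives
$$M_F(\theta,\omega^0)\ge\sum_{G^+=F}\pi_Ge^{\theta_k}M_{G^-}(T_G\theta,\omega^0).$$
Going around the loops, we get $R(\theta)\ge0$ for $\theta<(t,t)$, and hence $R(t,t)\ge0$. Also $\nu(S_{12})>0$, since $S_{12}$ is accessible from every state.

Now let $p\to p^*$. The stationary distributions are tight by Lemma 2, and their limit points are stationary for $p^*$. Along a convergent subsequence, $R$ converges by uniform integrability. Consequently $R(\theta)\ge-\nu(S_{12})$ for all $(p,\theta)$ near $(p^*,(t,t))$. Since $g_{1-b}\Phi(T_{1-b}\theta)\ge\nu(S_{12})$, part (b) follows from (7).

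(c) Put $\omega(y)=e^{\langle\theta_{J\setminus F^*},y\rangle}$. It depends continuously on $\theta$ in $\mathcal B_{F^*}$. By (N), $\varphi(\theta)=M_{F^*}(\theta_{F^*},\omega)+O(1)$. Apply (8) in Model A. In Model B, apply (5) at $76$ and $27$, and then (8). We obtain $\varphi(\theta)=g(\theta)\Phi(\Pi\theta)+O(1)$, where $g$ is continuous in $(p,\theta)$ and is positive at $(p^*,c^*)$ by Lemma 4. Both $\varphi$ and $\Phi$ are bounded away from zero, so (c) follows. ∎

### 3.3 The boundary of the convergence domain

For $p^*$, both $T_0$ and $T_1$ fix $(t,t)$ and have derivative $B(\beta)^4$ there. Its eigenvalues are $\lambda$ and $\Lambda$, with eigenvectors $v_s=(-\lambda^{1/4},1)$ and $v_n=(10,1)$. We now pull the two maps apart.

For small $\mu,\delta>0$, introduce coordinates $(s,n)$ by
$$\theta=(t,t)+\delta(s\,v_s+\mu n\,v_n).$$
Take $\mu\le1/10$, so that every positive vector lies in the cone $|s|\le n$. Let
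$$A_b(s,n)=\big(\lambda s+(-1)^b,\ \Lambda n-(-1)^bs\big),\qquad Z=[-3.2,3.2]\times[-\Lambda,-0.05].$$

**Lemma 7.** For every $\varepsilon>0$, there are $\mu,\delta>0$ and a nonempty open set $U\subset\mathcal P^\circ$, as close to $p^*$ as we please, such that for all $p\in U$:

(a) Lemma 6 applies on $[-4,4]\times[-\Lambda,1]$, and there $\|T_b-A_b\|_{C^1}\le\varepsilon$ and $|\log g_b-\log w_b|\le\varepsilon$;

(b) $Z\subset\mathcal D_{12}$;

(c) both coordinates of $\Pi c^*$ are less than $0.01$ in absolute value.

*Proof.* For $l=3+2b$, we change the data of Lemma 1 in the stages $2l4$ and $12l$. The map
$$(\beta',\beta'')\mapsto B(\beta'')B(\beta')=\begin{pmatrix}\beta_1''\beta_1'+\beta_2''&\beta_1''\beta_2'\\\beta_1'&\beta_2'\end{pmatrix}$$
is a local diffeomorphism. For small $\mu$ we can therefore choose $\beta',\beta''$ near $\beta$ so that $B(\beta'')B(\beta')B(\beta)^2$, written in the coordinates $(s,n)$, is the linear part of $A_b$.

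Write $(t_1,t_2)=(t,t)+(-1)^b\delta v_s$. Use $\vartheta=(t_2,t,t)$ and $\beta'$ in stage $2l4$, and $\vartheta=(t_1,t_2,t)$ and $\beta''$ in stage $12l$. For the resulting relay walk $p^{\mu,\delta}$, the maps $T_b$ and $A_b$ have the same value and derivative at $(s,n)=(0,0)$. Fix $\mu$ small. As $\delta\to0$, $T_b\to A_b$ in $C^1$ on bounded sets. This gives (a) for $p^{\mu,\delta}$. Part (c) holds because $\Pi c^*=(t,t)$.

For a constant $C_0$ independent of $\delta$, Lemma 2 applies to $p^{\mu,\delta}$ and $\theta^*-C_0\delta\mathbf 1$. So for walks near $p^{\mu,\delta}$, the set $\mathcal D_{12}$ contains the open set
$$O=\{(s,n):s\,v_s+\mu n\,v_n<-C_0\mathbf 1\}.$$
Any composition of $m$ of the maps $A_b$ sends $Z$ into the region
$$|s|\le4.4\lambda^m,\qquad n\le\Lambda^m\Big(-0.05+\frac{4.4}{\Lambda-\lambda}\Big)\le-0.04\Lambda^m .$$
For a large fixed $m$, this region lies in $O$. Hence, for small $\delta$, every composition of $m$ of the maps $T_b$ sends $Z$ into $O$, and the intermediate points stay where Lemma 6(a) applies. Backward induction gives (b).

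All these properties persist in a small ball around $p^{\mu,\delta}$. Let $U$ be the intersection of this ball with $\mathcal P^\circ$. ∎

From now on $p\in U$, with $\varepsilon\le10^{-5}$ small enough that $\inf g_b>1$ and that (13) below holds. Put
$$I=[-1.1,1.1],\quad I_0=[-1.1,0.05],\quad I_1=[-0.05,1.1],\quad I'=[-1.05,1.05].$$

Let $\mathcal F$ be the set of functions on $I$ whose supremum norm and Lipschitz constant are at most $2/\Lambda$. Let $f\in\mathcal F$, $s\in I_b$ and $|n|\le0.05$. The first coordinate of $T_b(s,n)$ lies in $I$. The height of $T_b(s,n)$ above the graph of $f$ increases with $n$ at a rate between $\Lambda/2$ and $2\Lambda$. It vanishes at a unique point $n=f_b(s)$. For the affine maps we would have
$$\Lambda f_b(s)=(-1)^bs+f(\lambda s+(-1)^b).$$
By Lemma 7(a), the function $\Lambda f_b(s)-(-1)^bs$ therefore has supremum norm and Lipschitz constant at most $0.001$.

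It follows that $f_0-f_1$ has slopes at least $1/\Lambda$ on $I_0\cap I_1$ and vanishes at one point $s_*$, with $|s_*|\le0.001$. The function equal to $f_0$ left of $s_*$ and to $f_1$ right of $s_*$ belongs to $\mathcal F$, and it equals $\min(f_0,f_1)$ on $I_0\cap I_1$. This operation contracts the supremum distance by a factor $2/\Lambda$. Henceforth $f$ denotes its fixed point.

Put $b(s)=0$ for $s<s_*$ and $b(s)=1$ for $s\ge s_*$. Define $\tau$ by
$$T_{b(s)}(s,f(s))=(\tau s,f(\tau s)). \tag{9}$$
The two branches of $\tau$ have slopes in $[1.89,1.91]$ and are within $0.001$ of $\lambda s+(-1)^b$. In particular, $\tau I'\subset I'$.

Define the *depth* of $\theta=(s,n)$ as $\Delta(\theta)=f(s)-n$, and let
$$\Omega=\{(s,n):s\in I,\ -0.05\le n<f(s)\}.$$

**Lemma 8.**

(a) For $s\in I$, we have $(s,n)\in\mathcal D_{12}$ if and only if $n<f(s)$.

(b) There are $C,\kappa_-,\kappa_+>0$ such that $C^{-1}\Delta^{-\kappa_-}\le\Phi\le C\Delta^{-\kappa_+}$ on $\Omega$.

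(c) The function $f$ is concave, and its corners are dense in $I'$.

*Proof.* Let $\theta=(s,n)\in\Omega$. If $s\in I_b$, then $T_b\theta\in\Omega\cup Z$ and
$$\Delta(T_b\theta)\ge\tfrac\Lambda2\,(f_b(s)-n)\ge\tfrac\Lambda2\,\Delta(\theta). \tag{10}$$
If $s\notin I_b$, the first coordinate of $T_b\theta$ is at most $3.1$ in absolute value, and the second is at most $-2|s|+0.002<-0.05$. So $T_b\theta\in Z$.

Thus every sequence of the maps $T_b$ brings $\theta$ into $Z$ within $O(1+\log(1/\Delta(\theta)))$ steps. Backward induction with Lemma 6(a) gives $\Omega\subset\mathcal D_{12}$. Since $\Phi$ is bounded on the compact set $Z$, the same induction in (7) gives the upper bound in (b).

The branch $b(s)$ multiplies the depth by at most $2\Lambda$. Following this branch at every step and using Lemma 6(b) gives the lower bound. So $\Phi=\infty$ on the graph of $f$. Since $v_n>0$, this proves (a).

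Convexity of $\mathcal D_{12}$ now shows that $f$ is concave. It has a corner at $s_*$, where its slope changes sign. Near any $s\in I'\setminus\{s_*\}$, the diffeomorphism $T_{b(s)}$ maps the graph onto the graph near $\tau s$. Hence every preimage of $s_*$ under an iterate of $\tau$ is a corner. These preimages are dense because $\tau$ expands intervals. ∎

**Remark 1.** For the affine maps, $f(s)=-\sum_{m\ge0}\Lambda^{-m-1}|\tau^ms|$. So the boundary of the convergence domain is a curve of Takagi type.

### 3.4 Nature of the dominant singularity

Let $f'$ be the right derivative, and put $\mathbf n(s)=(-f'(s),1)$. By (9), the derivative of $T_{b(s)}$ maps the right tangent of the graph at $s$ to the right tangent at $\tau s$. We can therefore define $\chi$ and $\psi$ on $I'$ by
$$\mathbf n(\tau s)\,DT_{b(s)}(s,f(s))=e^{\chi(s)}\mathbf n(s),\qquad\psi(s)=\log g_{b(s)}(s,f(s)). \tag{11}$$
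Both have bounded variation, because $f'$ is monotone. They are within $O(\varepsilon)$ of $\log\Lambda$ and $\log w_{b(s)}$, respectively.

For a function $\phi$ on $I'$, write $\phi_N=\sum_{m<N}\phi\circ\tau^m$. For a given $s\in I'$, put
$$N(x)=\min\{N\ge1:\chi_N(s)\ge\log x\}.$$

**Lemma 9.** Let $s\in I'$, and let $v=(\epsilon',\epsilon)$ with $|\epsilon'|\le\epsilon$ and $\epsilon>0$ small. With $N=N(1/\epsilon)$,
$$C^{-1}\le e^{-\psi_N(s)}\,\Phi\big((s,f(s))-v\big)\le C\max_{m\le N+C}|\tau^ms-s_*|^{-\kappa_+}. \tag{12}$$

*Proof.* Put $s_m=\tau^ms$, $b_m=b(s_m)$ and $\theta_m=(s_m,f(s_m))$. Define $v_0=v$ and
$$\theta_{m+1}-v_{m+1}=T_{b_m}(\theta_m-v_m).$$
By Lemma 7(a), $v_m$ stays in the cone $|s|\le n$, and its second coordinate $\epsilon_m$ grows by a factor in $[\Lambda/2,2\Lambda]$ at each step. Stop at the first $M$ with $\epsilon_M>0.01/(2\Lambda)$. For $m\le M$, the point $\theta_m-v_m$ lies in $\Omega$ and has depth at least $\epsilon_m/2$.

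Taylor's formula and (11) give
$$\mathbf n(s_{m+1})v_{m+1}=e^{\chi(s_m)+O(\epsilon_m)}\,\mathbf n(s_m)v_m .$$
Since $\sum_{m\le M}\epsilon_m=O(1)$ and $\mathbf n(s_m)v_m\asymp\epsilon_m$, we get $\chi_M(s)=\log(1/\epsilon)+O(1)$. Hence $M=N+O(1)$. The same summability gives
$$\prod_{m'<m}g_{b_{m'}}(\theta_{m'}-v_{m'})\asymp e^{\psi_m(s)},\qquad m\le M .$$
The lower bound now follows from Lemma 6(b).

For the upper bound, write $\theta_m-v_m=(\tilde s,\tilde n)$ and consider the other branch $b'=1-b_m$. If $\tilde s\notin I_{b'}$, its image under $T_{b'}$ is in $Z$. Otherwise,
$$f_{b'}(\tilde s)-\tilde n\ge\frac{|s_m-s_*|-\epsilon_m}{\Lambda}+\frac{\epsilon_m}2\ge\frac{|s_m-s_*|}{\Lambda}.$$
By (10) and Lemma 8(b), in both cases $\Phi(T_{b'}(\tilde s,\tilde n))\le C|s_m-s_*|^{-\kappa_+}$. Iterating (7) along $b_0,\dots,b_{M-1}$ yields
$$\Phi(\theta_0-v)\le Ce^{\psi_M(s)}+C\sum_{m<M}e^{\psi_m(s)}|s_m-s_*|^{-\kappa_+}.$$
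Since $\inf\psi>0$, this proves (12). ∎

### 3.5 Asymptotic inversion

In Model B, let $\mathcal C_0=\{c^*\}$. In Model A, let $\mathcal C_0$ be a small open ball around $c^*$ on which Lemma 7(c) still holds.

Let $c\in\mathcal C_0$. For $a$ near $1$, the curve $a\mapsto\Pi(ac)$ has a positive velocity vector, which therefore lies in the cone $|s|\le n$. So the curve crosses the graph of $f$ transversally, at a point with abscissa $s(p,c)\in[-0.03,0.03]$. By Lemmas 6(c) and 8, the crossing occurs at $a=\alpha_c$.

The following formula takes the place of a classical exact asymptotic.

**Theorem 1.** Let $p\in U$, $c\in\mathcal C_0$ and $s=s(p,c)$.

(a) If $\inf_m|\tau^ms-s_*|>0$, then $\log(x\bar\rho(x))=\psi_{N(x)}(s)+O(1)$.

(b) If $\inf_m(m+1)^2|\tau^ms-s_*|>0$, then $\log(x\bar\rho(x))=\psi_{N(x)}(s)+O(\log\log x)$.

*Proof.* As $z\downarrow0$,
$$\hat\rho(z):=\int_0^\infty e^{-zx}\rho(x)\,dx=\frac{\varphi((\alpha_c-z)c)-1}{\alpha_c-z}\asymp\Phi\big(\Pi((\alpha_c-z)c)\big).$$
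Lemma 9 applies to the right side with $\epsilon\asymp z$. Splitting the integral at $x$ gives, for $y\ge1$,
$$\hat\rho(y/x)-e^{1-y}\hat\rho(1/x)\le x\bar\rho(x)\le e\,\hat\rho(1/x).$$
The upper bounds follow at once from (12). Since $N(x)-N(x/y)=O(1+\log y)$, (12) also gives $\hat\rho(y/x)\ge C^{-1}y^{-C}e^{\psi_{N(x)}(s)}$ when $y/x$ is small. For the lower bounds, take $y$ to be a large constant in (a) and $y=N(x)$ in (b). In both cases the subtracted term is eventually at most half of $\hat\rho(y/x)$. ∎

## 4 Ergodic sums of the interval map

Put $K=[-0.8,0.8]$. The first lemma is Williams' argument for Lorenz maps [25].

**Lemma 10.** Every open interval in $I'$ contains an open interval $V$ such that, for some $m$, none of $V,\tau V,\dots,\tau^{m-1}V$ contains $s_*$, and $\tau^mV\supset K$.

*Proof.* Start with a subinterval that avoids $s_*$, and apply $\tau$ repeatedly. Whenever the image contains $s_*$, cut it there and keep the longer piece. A step multiplies the length by at least $1.89$, or by at least $1.89/2$ if there is a cut. Since $1.89^2>2$, cuts must at some time occur at two consecutive steps.

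Just before the second of these cuts, the interval contains $s_*$ and has an endpoint within $0.003$ of $1$ or $-1$. So it contains $(s_*,0.99)$ or $(-0.99,s_*)$. The image of either one contains $K$. ∎

The *itinerary* of $s$ is the sequence $(b(\tau^ms))_{m\ge0}$. Pull $K$ back by the affine branches $1,0,0$ in turn. The resulting intervals lie in
$$[0.10,0.95],\qquad[-0.48,-0.027],\qquad[-0.78,-0.54].$$
For $\tau$, the errors are below $0.002$. Hence the inverse branch for the block $001$ maps $K$ into $K$, and all intermediate points are at distance at least $0.02$ from $s_*$. By symmetry, the same holds for the block $110$. Every infinite concatenation of these blocks is therefore the itinerary of a point of $K$ whose orbit stays away from $s_*$. By (3), for small $\varepsilon$,
$$\psi_3\le(1+\kappa_0)\chi_3\ \text{ along }001,\qquad\psi_3\ge(1+\kappa_1)\chi_3\ \text{ along }110. \tag{13}$$

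**Lemma 11.** Let $h\in\mathcal H$ and $\Gamma(X)=X+\log h(e^X)$. For a dense set of $s\in I'$, we have $\inf_m|\tau^ms-s_*|>0$ and $\psi_N(s)=\Gamma(\chi_N(s))+O(1)$.

*Proof.* If the itineraries of $s$ and $s'$ agree in the first $m$ places, then $|s-s'|\le C\,1.89^{-m}$. Equation (11) expresses $f'(s)$ as a smooth function of $s$, $f(s)$ and $f'(\tau s)$, whose derivative in the last variable is close to $\lambda/\Lambda$. By induction on $m$, $|f'(s)-f'(s')|\le C'\,1.89^{-m}$. Hence $\psi_m$ and $\chi_m$ differ by a bounded amount at $s$ and $s'$.

The slopes of $\Gamma$ lie in $[1+\kappa_0,1+\kappa_1]$. So $D_m=\psi_{3m}-\Gamma(\chi_{3m})$ is determined by the first $m$ blocks up to a constant $C_1$.

Choose the blocks inductively. After $m$ blocks, evaluate $D_m$ at some point with this initial itinerary. Append $001$ if the value is positive, and $110$ otherwise. At the resulting point $s$, (13) gives $D_{m+1}\le D_m$ when $D_m>C_1$, and $D_{m+1}\ge D_m$ when $D_m<-C_1$. The increments are bounded, so $D_m$ is bounded.

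By Lemma 10, every interval contains a preimage of $s$ whose orbit avoids $s_*$. Such a preimage has the same two properties, because $\Gamma$ is Lipschitz. ∎

For typical points we use the following results of Rychlik [23] and Hofbauer and Keller [8].

*Let a map of a compact interval have finitely many monotone bi-Lipschitz branches, and let the reciprocal of its absolute derivative have bounded variation and supremum less than one. Let $\mathcal L$ be its transfer operator for Lebesgue measure. Then there are finitely many disjoint mixing components, which the map permutes modulo null sets. Each is the positivity set of a probability density of bounded variation. If there is only one, with density $q$, then $\mathcal L^mu\to q\int u$ exponentially fast in the bounded variation norm, for every $u$ of bounded variation. In that case, if $\phi$ has bounded variation and $\int\phi q=0$, then $\sigma_\phi^2=\lim N^{-1}\int\phi_N^2q$ exists. If $\sigma_\phi>0$, then $\phi_N$ satisfies the almost sure invariance principle under $q$, and hence the law of the iterated logarithm.*

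These results apply to $\tau$ on $I'$, since $f'$ is monotone.

**Lemma 12.** There are $\kappa>-1$ and $\bar\chi,\sigma_0>0$ such that, with $\phi=\psi-(1+\kappa)\chi$, Lebesgue almost every $s\in I'$ satisfies
$$\inf_m(m+1)^2|\tau^ms-s_*|>0,\qquad\frac{\chi_N(s)}N\to\bar\chi,\qquad\limsup_{N\to\infty}\frac{\pm\phi_N(s)}{\sqrt{2N\log\log N}}=\sigma_0 .$$

*Proof.* Each mixing component contains an interval, so by Lemma 10 one of its images contains $K$ modulo a null set. Hence the components form a single cycle, and $K$ lies in one of them. Since $K\cap\tau K$ has positive length, the cycle has length one. Let $q$ be the invariant density. It is bounded below on some interval, and $q=\mathcal L^mq$. By Lemma 10 it is bounded below on $K$.

Put $\bar\chi=\int\chi q$ and $1+\kappa=\bar\chi^{-1}\int\psi q>0$. Suppose that $\sigma_\phi=0$. By exponential decay of correlations, $\phi_N$ is bounded in $L^2(q)$. Hence $\phi=u\circ\tau-u$ for some $u\in L^2(q)$ of mean zero. Then
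$$\sum_{m=1}^N\mathcal L^m(\phi q)=uq-\mathcal L^N(uq)\to uq\quad\text{in }L^1 .$$
The series converges in bounded variation, so $u$ is essentially bounded on $K$. Therefore $|\phi_N|\le C$ almost everywhere on $K\cap\tau^{-N}K$, uniformly in $N$.

For $N=3m$, this set contains intervals with itineraries $(001)^m$ and $(110)^m$. By (13), $\phi_N\le(\kappa_0-\kappa)\chi_N$ on the first and $\phi_N\ge(\kappa_1-\kappa)\chi_N$ on the second. Since $\kappa_0<\kappa_1$, one of these contradicts the bound. Thus $\sigma_0:=\sigma_\phi>0$.

The set $B$ on which one of the two asserted limits fails is $q$-null and satisfies $\tau^{-1}B=B$. Its Lebesgue measure equals $\int_B\mathcal L^m1$ for every $m$, and so is zero. Finally, the functions $\mathcal L^m1$ are uniformly bounded. Hence $\{|\tau^ms-s_*|<m^{-2}\}$ has measure $O(m^{-2})$. The first assertion follows from the Borel–Cantelli lemma, since $s_*$ has only countably many preimages. ∎

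## 5 Tail asymptotics of the marginal distributions

We now state the main results. The first fixes the walk and varies the direction. The second fixes the direction and varies the walk.

**Theorem 2.** Let $d\ge5$. There are a nonempty open set $U\subset\mathcal P^\circ$ of geometrically ergodic walks and a nonempty open cone $\mathcal C\subset(0,\infty)^d$ such that, for every $p\in U$:

(a) the function $c\mapsto\alpha_c$ is non-differentiable on a dense subset of $\mathcal C$;

(b) for almost every $c\in\mathcal C$, (2) holds with some $\kappa>-1$ and $\sigma>0$;

(c) for every $h\in\mathcal H$, the directions with $\bar\rho(x)\asymp h(x)$ as $x\to\infty$ are dense in $\mathcal C$.

**Theorem 3.** Let $d\ge7$, and let $c\ge0$ be any nonzero vector. There is a nonempty open set $U\subset\mathcal P^\circ$ of geometrically ergodic walks such that:

(a) the function $p\mapsto\alpha_c$ is non-differentiable on a dense subset of $U$;

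(b) for almost every $p\in U$, (2) holds with some $\kappa>-1$ and $\sigma>0$;

(c) for every $h\in\mathcal H$, the walks with $\bar\rho(x)\asymp h(x)$ as $x\to\infty$ are dense in $U$.

**Corollary 1.** Suppose that (2) holds. Then there is no positive function $g$ such that $P(\langle c,L\rangle>x)\asymp g(x)$ and $x^{-k}e^{ax}g(x)$ is eventually monotone for all real $k$ and $a$.

**Remark 2.** Every eventually positive function built from powers, logarithms and exponentials has this monotonicity property, by Hardy's theorem. Periodic or log-periodic factors bounded away from $0$ and $\infty$ are absorbed by $\asymp$, so they do not help. Theorem 3 covers the two cases solved for $d=2$ in [11]: a single queue length and the total population.

*Proof of Theorems 2 and 3.* Multiplying $c$ by a positive number only rescales $\alpha_c$ and $x$, which does not affect the assertions. For Theorem 2, use Model A and the cone generated by $\mathcal C_0$. For Theorem 3, permute the coordinates and rescale so that $c=c^*$ in Model B. In both cases take $U$ from Lemma 7.

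We cover the parameter set by parallel segments with a real parameter $u$.

- In Theorem 2, fix $p$ and replace $c$ by $c+u\mathbf e_2$.
- In Theorem 3, move probability $u$ from the step $0$ to the step $\mathbf e_7$ in $p_{276}$.

Along a segment, $f,\tau,\psi$ and $\chi$ do not change. In the second case this is Lemma 6(d).

The map $(a,u)\mapsto\Pi(ac)$ is a local diffeomorphism. In the first case it is $(a,u)\mapsto(ac_1,a(c_2+u))$. In the second case it is the composition of
$$(a,u)\mapsto\big(\zeta_{276}(ac_7,ac_6),\,ac_7\big)$$
with $T_{127}$, which does not depend on $u$. At $p^*$ we have $\partial_u\gamma_{276}=e^{\theta_7}-1>0$, so $\partial_u\zeta_{276}>0$. This inequality persists near $p^*$, and $c_7>0$.

The inverse of this map sends the graph of $f$ to the graph of $u\mapsto\alpha_c$. The curves of constant $u$ have tangents in the cone $|s|\le n$, whereas the slopes of $f$ are at most $2/\Lambda$ in absolute value. Hence $u\mapsto s(p,c)$ is locally a bi-Lipschitz homeomorphism, and each corner of $f$ gives a corner of $u\mapsto\alpha_c$. Lemma 8(c) proves (a).

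Let $s(p,c)$ belong to the dense set of Lemma 11. Since $\chi_{N(x)}=\log x+O(1)$, Theorem 1(a) gives
$$\log(x\bar\rho(x))=\Gamma(\log x)+O(1)=\log(xh(x))+O(1).$$
This proves (c).

For almost every $u$, the point $s(p,c)$ satisfies Lemma 12. Theorem 1(b) then gives
$$\log\bar\rho(x)-\kappa\log x=\phi_{N(x)}(s)+O(\log\log x).$$
The function $N(x)$ takes every large integer value, and $N(x)/\log x\to1/\bar\chi$. So (2) holds with $\sigma=\sigma_0/\sqrt{\bar\chi}$. By tightness and uniqueness, $\nu$ is continuous in $p\in U$. Hence $\alpha_c$ and $\bar\rho(x)$ are Borel functions of $(p,c)$, and the set on which (2) holds is Borel. Fubini's theorem proves (b). ∎

*Proof of Corollary 1.* Take $a=\alpha_c$ and $k=\kappa$. If $g$ existed, $x^{-\kappa}\rho(x)$ would eventually be bounded above or bounded away from zero. Since $\kappa>-1$, the same would be true of $x^{-\kappa}\bar\rho(x)$. But (2) shows that the latter has upper limit $\infty$ and lower limit $0$. ∎

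## 6 Concluding remarks

For the walks constructed here, the analytic function method does extend beyond dimension two, as Kobayashi and Miyazawa expected. However, it produces a dynamical system in place of a finite list of cases. We close with three comments.

(*Probabilistic interpretation*) The following picture is heuristic and was not used in the proofs. A large state is reached through about $\log x/\log\Lambda$ circuits of the loops. Each circuit multiplies the population by roughly $\Lambda$ and passes through either queue 3 or queue 5. The itinerary of $s(p,c)$ lists the cheapest choices backward in time, and each choice contributes a factor $g_b$ to the prefactor.

(*Technical issue*) The two-sided estimates concern the mean $\bar\rho$. This suffices to exclude classical asymptotics for the tail itself, as Corollary 1 shows. We have not proved the corresponding pointwise estimates for $\rho$, which would require control of (7) at complex arguments.

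(*Modeling extensions*) We do not know whether the dimensions $5$ and $7$ can be lowered. In particular, $d=3,4$ are not covered. The construction also uses the freedom to choose different step distributions on different faces. It therefore does not decide whether the same behavior occurs for generalized Jackson networks or for reflecting Brownian motion.

## Appendix

### A. Proof of Lemma 2

Let $W(x)=e^{\langle\vartheta,x\rangle}$. For the relay walk, $PW/W$ is bounded by some $C_1\ge1$. By the hypothesis and (4), it is at most some $\lambda_0<1$, except at the origin, on the entrances, and on $S_{\{6\}}$ if $\vartheta_6\le0$.

Suppose that $x_l>m$ for some $l$ with $\vartheta_l>0$. Coordinate $l$ stays positive for $m$ steps, so the walk avoids the origin and the exceptional axis. It visits entrances at most twice, because no coordinate belongs to three successive junctions. Hence
$$P^mW(x)\le C_1^2\lambda_0^{m-2}W(x)\le\tfrac14W(x)$$
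for a large fixed $m$. On the remaining states, $W$ is bounded.

As $x$ varies, the ratio $P^mW(x)/W(x)$ runs through finitely many polynomials in $p$. Therefore $P^mW\le\frac12W+C$ for all walks in a neighborhood. Iteration gives $P^{jm}W\le2^{-j}W+2C$. For a stationary $\nu$ and $M>0$, Jensen's inequality yields
$$\nu(W\wedge M)\le\nu\big((2^{-j}W+2C)\wedge M\big).$$
Letting $j\to\infty$ and then $M\to\infty$ gives $\nu(W)\le2C$.

If $\vartheta>0$, the sublevel sets of $W$ are finite. The drift inequality then implies geometric ergodicity of every irreducible aperiodic walk in the neighborhood [16, Chapter 15]. ∎

### B. Proof of Lemma 4

The map $(v,(Q_G))\mapsto(I-P_F(\theta))(v+\sum Q_Gu_G)$ is a bounded operator into $\mathcal B_F$, analytic in $(p,\theta)$. It suffices to show that it is bijective for $p=p^*$ and real $\theta$ near $\theta_F^*$. Let $F=jk$, and let $Y$ consist of $0$ and the rays of $F$. Under $p^*$, no transition of $P_F$ leaves $Y$. We solve the equation in four steps.

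*Rays of stages $jkl$.* No transition leaves such a ray. On it, $P_F$ has weighted norm $\gamma_{jkl}(\theta_j,\theta_k,\underline\theta_l)<1$, and every $u_G$ has finite weighted norm. So $H$ is uniquely given there by a Neumann series.

*The point $0$.* If $F\ne76$, then $H(0)=\omega(0)+\sum_l\pi_{jkl}H(\mathbf e_l)$. If $F=76$, then $H(0)=\omega(0)/(1-e^{-\theta_7-\theta_6})$.

*Rays of stages $G=ijk$.* Regard $H(m\mathbf e_i)$ and $\omega(m\mathbf e_i)$, $m\ge0$, as sequences, and let $\Sigma$ be the shift $m\mapsto m+1$. The equation on the ray is
$$-p_G(\mathbf e_i)\,(z_1-\Sigma)(z_2-\Sigma)H=\Sigma\omega,$$
where $z_1,z_2$ are the roots of $\gamma_G(\log z,\theta_j,\theta_k)=1$. Since $\partial_i\gamma_G<0$ at $\zeta_G(\theta)$, we have $z_1=e^{\zeta_G(\theta)}<z_2$. In the weighted norm, $\|\Sigma\|=e^{\underline\theta_i}<z_1$. So the only solution of finite weighted norm is
$$H_i=-p_G(\mathbf e_i)^{-1}(z_1-\Sigma)^{-1}(z_2-\Sigma)^{-1}\Sigma\omega .$$
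A solution of the required form must equal $H_i(m)+Q_Gz_1^m$. This determines $Q_G=H(0)-H_i(0)$.

*Outside $Y$.* The function $v=H-\sum Q_Gu_G$ is now known on $Y$ and has finite weighted norm there. For $y\notin Y$,
$$(P_Fv)(y)=e^{-\theta_j-\theta_k}v(y-\mathbf 1_{\operatorname{supp}y}),$$
which is a strict contraction by (4). Hence the equation $(I-P_F)v=\omega-\sum Q_G(I-P_F)u_G$ extends $v$ uniquely to an element of $\mathcal B_F$.

This proves bijectivity. If $\omega>0$, then $H(0)>0$ and $H_i(0)\le0$, which gives (a). If $\omega$ vanishes on the rays and $F\ne76$, then $H(0)=\omega(0)$ and $H_i=0$, which gives (b). ∎
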